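\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sI}{\mathsf{I}}

\title[Homology of the Airplane Rearrangement Group]{Homology of the Airplane Rearrangement Group and of its Commutator Subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

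\begin{document}

\begin{abstract}
We compute the integral homology of the Airplane rearrangement group $T_A$ in every degree, as a sum indexed by labelled plane trees. For the simple group $[T_A,T_A]$ we find the rational homology in every degree, together with the action of the abelianization of $T_A$ on it, and the Schur multiplier, which is $\Z^9\oplus(\Z/2)^3$. The Betti numbers of both groups grow exponentially, at an explicit rate, and their Poincar\'e series are not rational. We also show that $[T_A,T_A]$ is of type $F_\infty$.
\end{abstract}

\maketitle

\section*{Introduction}

Belk and Forrest \cite{BF} associated with an edge replacement system a fractal and a Thompson-like group of homeomorphisms of that fractal. For the Airplane this is the group $T_A$. Tarocchi \cite{Ta} proved that $T_A$ is finitely generated, that $K:=[T_A,T_A]$ is simple and finitely generated, and that $T_A\simeq K\rtimes\Z$. He asked whether the two groups are finitely presented. Perego and Tarocchi \cite{PT} later showed that $T_A$ is of type $F_\infty$, as had been announced in \cite{BF}.

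The theorem of \cite{Ta} determines the first homology groups of $T_A$ and $K$. We are not aware of any computation in higher degrees, and the purpose of this paper is to extend that theorem to all of them. Put
\[
u(t)=\frac{1-t}{4}\left(1-\sqrt{1-\frac{32\,t(1+t)}{(1-t)^4}}\right),\qquad r(t)=1+\frac{1-t}{1+t}\,u(t),
\]
let $\varphi$ be Euler's function, and write $P_G(t)=\sum_n\dim H_n(G;\Q)\,t^n$.

\begin{main}\leavevmode
\begin{enumerate}
\item For every $n$,
\[
H_n(T_A;\Z)\simeq H_n(T;\Z)\oplus\bigoplus_\lambda H_{n-d(\lambda)}\big(\Aut(\lambda);\Z_\lambda\big).
\]
Here $T$ is Thompson's group and $\lambda$ runs over the reduced labelled trees of Definition~\ref{def:labelled}. There are finitely many of each degree $d(\lambda)$, and $\Aut(\lambda)$ is a finite cyclic group acting on $\Z_\lambda=\Z$ by an explicit sign.
\item We have
\[
P_{T_A}(t)=\frac{1+t^2}{1-t^2}+r(t)-\frac{r(t)^2}{1+t}+\sum_{m\ge1}\frac{\varphi(m)}{m}\log\frac1{1-u(-(-t)^m)}.
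\]
\item As a module over $T_A/K\simeq\Z$, the space $H_n(K;\Q)$ is trivial for odd $n$. For even $n$ it is the sum of a trivial module and one unipotent Jordan block of size $n+1$. Moreover
\[
P_K(t)=\frac{P_{T_A}(t)}{1+t}+\frac{2t^2}{(1-t^2)^2}.
\]
\item $H_2(T_A;\Z)\simeq\Z^7\oplus(\Z/2)^4$ and $H_2(K;\Z)\simeq\Z^9\oplus(\Z/2)^3$.
\item The simple group $K$ is of type $F_\infty$, and in particular finitely presented.
\end{enumerate}
\end{main}

The first Betti numbers are as follows.
\[
\begin{array}{c|cccccc}
n&0&1&2&3&4&5\\\hline
\dim H_n(T_A;\Q)&1&1&7&73&1083&19937\\
\dim H_n(K;\Q)&1&0&9&66&1021&18920
\end{array}
\]
Both sequences are asymptotic to constant multiples of $\mu^nn^{-5/2}$, where $\mu=36.71\ldots$ is the largest real root of $(\mu-1)^4=32\mu^2(\mu+1)$. Thus $K$ is a simple group of type $F_\infty$ whose Poincar\'e series is not rational. Thompson's groups behave very differently: the Betti numbers of $F$ and $T$ are at most $2$ \cite{BG,GS}, and $V$ is acyclic \cite{SW}. For the homology of some uncountable groups acting on dendrites, see \cite{DMW}. We do not determine the torsion of $H_n(K;\Z)$ for $n\ge3$.

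The cube complex that we use goes back to Stein \cite{St} and Farley \cite{Fa}. It was adapted to rearrangement groups in \cite{BF}, and the idea of forgetting the directions of blue edges in it comes from \cite{PT}. The main new step is a filtration of this complex that splits in equivariant homology, much as the filtration of the James construction \cite{Ja} does. Brown's description of the ring $H_*(F)$ \cite{Br06} is used throughout.

Section~\ref{sec:FT} collects what we need about $F$ and $T$. Section~\ref{sec:airplane} describes $T_A$ and its cube complex in terms of plane trees. We compute the homology of $T_A$ in Section~\ref{sec:TA} and that of $K$ in Section~\ref{sec:K}. Part (5) is proved in Section~\ref{sec:finite}.

\section{\texorpdfstring{Thompson's groups $F$ and $T$}{Thompson's groups F and T}}\label{sec:FT}

Coefficients are integers unless we say otherwise, and graded tensor products follow the Koszul sign rule.

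\subsection{\texorpdfstring{The homology of $F$}{The homology of F}}

Stein's classifying space $\cF$ for $F$, recalled in Subsection~\ref{sub:cubes}, has one cube for each nonempty word in two symbols $v,e$. Its chain complex $C$ is the free ring without unit on $v$, of degree $0$, and $e$, of degree $1$, with $de=vv-v$. The resulting product on $R:=H_*(F)$ is induced by the homomorphism $F\times F\to F$ that lets the two factors act on the two halves of $[0,1]$.

\begin{theorem}[{Brown \cite[Section 4]{Br06}}]
There are $a,b\in H_1(F)$ with
\[
vv=v,\qquad av=a,\qquad vb=b,\qquad va=bv=aa=bb=0,
\]
such that $v$ and the nonempty alternating words in $a,b$ form a $\Z$-basis of $R$.
\end{theorem}

We call these basis elements \textbf{labels}, and we call $a$ and $b$ \textbf{letters}. The Poincar\'e series of $R$ is $f=(1+t)/(1-t)$.

The reflection of $[0,1]$ acts on $C$ as the graded anti-automorphism fixing $v$ and $e$. It interchanges $H_1(F)v=\Z a$ and $vH_1(F)=\Z b$. After adjusting signs, we may therefore represent $a$ and $b$ by cycles that are interchanged by the reflection. Taking products of these cycles, we regard $R$ as a reflection-invariant subcomplex of $C$ with zero differential. Its inclusion is a quasi-isomorphism.

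Let $\chi_0,\chi_1\colon F\to\Z$ be the base $2$ logarithms of the slopes at $0$ and $1$, and let $\partial_0,\partial_1$ be the cap products with them. From $a=av$ and $b=vb$ we get $\chi_1(a)=\chi_0(b)=0$, and we may assume that $\chi_1(b)=1$. Since $\partial_1(hh')=\pm h\,\partial_1h'$, the operator $\partial_1$ sends $b$ to $v$, erases up to sign the final $b$ of a longer label, and kills all other labels. Symmetrically, $\partial_0$ erases an initial $a$. Let $R'$ be the span of the labels that contain $a$. Then
\begin{equation}\label{eq:acyclic}
(R,\partial_1),\quad (R',\partial_1)\quad\text{and}\quad(R,\partial_0+\partial_1)\quad\text{are acyclic.}
\end{equation}
Indeed, the last complex is the sum of the exact complexes with bases $\{h,ah,hb,ahb\}$, where $h=v$ or $h=(ba)^k$.

\subsection{\texorpdfstring{The homology of $T$}{The homology of T}}

Ghys and Sergiescu \cite{GS} identified $H_*(T)$ with the $S^1$-equivariant homology of the free loop space of $S^3$. In particular $H_1(T)=0$, $H_2(T)=\Z^2$ and $H^*(T;\Q)=\Q[\mathrm{eu},\mathrm{gv}]/(\mathrm{eu}\cdot\mathrm{gv})$, where $\mathrm{eu}$ is the Euler class and $\mathrm{gv}$ also has degree $2$. Hence $P_T=(1+t^2)/(1-t^2)$. Let $\iota\colon F\to T$ be the inclusion.

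We will need two auxiliary complexes over $\Q$. Let $s$ be a symbol of degree $1$. Omitting tensor signs, put
\[
\sB=\bigoplus_{n\ge0}R(sR)^n,\qquad \sN=\bigoplus_{n\ge1}\big((sR)^n\big)_{\Z/n},
\]
where the subscript denotes coinvariants under rotation. The differential is the signed sum of all ways of erasing one $s$ and multiplying its two neighbours. It is zero on the term $n=1$ of $\sN$. We extend $\sN$ to a complex $\sN^+=H_*(T;\Q)\oplus\sN$ by sending $sh$ to $\iota_*h$ instead.

\begin{lemma}\label{lem:bar}
The complex $\sB$ is acyclic. The homology of $\sN^+$ vanishes in degrees $0$ and $1$ and has dimension one in every degree $\ge2$. Integrally, $H_2(T)/\iota_*H_2(F)$ is cyclic.
\end{lemma}

\begin{proof}
The differential preserves the sequence of letters of a monomial and acts separately on the gaps between them. The gap between consecutive letters $y,y'$ is $s(vs)^k$ with $k\ge0$. If $y\ne y'$ it may also be empty, which we count as $k=-1$. By Brown's relations, gap $k$ is sent to $\pm$ gap $k-1$ if $y=y'$ and $k$ is odd, or if $y\ne y'$ and $k$ is even. Otherwise it is sent to zero. So the gaps between $y$ and $y'$ form an acyclic complex. In the same way, the complexes spanned by the monomials $a(sv)^k$, by the $(vs)^kb$ and by the $v(sv)^k$ are acyclic. Thus $\sB$ is a sum of tensor products that each have an acyclic factor.

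The part of $\sN$ with a given nonempty cyclic sequence of letters consists of the coinvariants of the tensor product of its gap complexes under a finite group, except that the monomial with all gaps empty is missing. That monomial exists only for the sequences $(ab)^k$, and it is invariant under their rotations. So these parts contribute exactly the classes $s(ab)^k$, $k\ge1$, to the homology of $\sN$. The part without letters contributes the classes $(sv)^n$ with $n$ odd.

Now let $T$ act on the full simplex whose vertices are the dyadic points of the circle. It is transitive on $n$-element sets, with stabilizers $F^n\rtimes\Z/n$. In the rational spectral sequence of this action, $E^1_{n-1,q}$ is the part of $\sN$ with $n$ symbols $s$ and $q$ letters, and $d^1$ is the differential of $\sN$. Hence $E^2$ lies in even total degrees and the sequence collapses. It follows that $sv$ and the $s(ab)^k$ map injectively to $H_*(T;\Q)$, with a cokernel of dimension one in each positive even degree. This cokernel and the classes $(sv)^3,(sv)^5,\dots$ make up the homology of $\sN^+$.

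In the integral spectral sequence, $E^1_{1,1}\simeq H_1(F)$ and $d^1$ is the injective map $h\mapsto\pm(hv-vh)$. So $H_2(T)/\iota_*H_2(F)$ is a subquotient of $E^1_{2,0}=\Z$.
\end{proof}

\section{The Airplane limit space and its rearrangements}\label{sec:airplane}

The Airplane replacement system has red and blue edges. A red edge is replaced by a directed red path of length two, with a pendant blue edge at its middle vertex. A blue edge is replaced by a directed red $2$-cycle, together with a blue edge from each vertex of the cycle to one end of the original edge. The base graph is the blue replacement graph. The Airplane $A$ is therefore the limit space of a single blue edge, and we write $A_r$ for the limit space of a single red edge.

Each edge of an expansion determines a \textbf{cell} of $A$, with a canonical parametrization by $A$ or $A_r$. The group $T_A$ consists of the homeomorphisms of $A$ that carry the cells of one expansion canonically onto those of another. We refer to \cite{BF,Ta} for details. The half-turn $\delta\in T_A$ permutes the four cells of the base graph canonically, so the directions of blue edges are immaterial. An end of a red cell is a \textbf{junction}, and any other end of a blue cell is a \textbf{tip}. The group $T_A$ permutes the junctions, and it permutes the set $\cE$ of tips.

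\subsection{Atlases and plane trees}

A \textbf{red chart} is a continuous map $A_r\to A$. A \textbf{blue chart} is a continuous map $A\to A$, taken up to precomposition with $\delta$. To \textbf{expand} a chart is to replace it by its restrictions to the three or four cells of the replacement graph, canonically parametrized. The parametrizations of the cells of an expansion form a \textbf{standard atlas}.

\begin{definition}
An \textbf{atlas} is a finite family of charts that becomes standard after finitely many expansions, and for which two distinct points of the disjoint union of the domains can have the same image only if both are ends. We write $x\le y$ if $y$ is obtained from $x$ by expansions.
\end{definition}

The atlases form a directed poset on which $T_A$ acts. The charts of an atlas are the edges of a graph, in which the red edges form disjoint directed cycles, possibly loops. Collapsing these cycles gives the tree of the atlas.

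From now on, a \textbf{tree} is a finite plane tree with at least one edge, whose vertices are divided into \textbf{nodes} and \textbf{tips}, the tips having valence one. Isomorphisms preserve the cyclic orders and this division. A node of valence $d$ has $d$ \textbf{corners}. The edges and corners of a tree $\tau$ form its set $S(\tau)$ of \textbf{sites}. For the tree of an atlas, the nodes are the red cycles, the corners are the red charts and the edges are the blue charts. Expanding an edge subdivides it by a bivalent node, and expanding a corner attaches an edge with a new tip in that corner. We write $\sI$ for the edge with two tips.

\begin{lemma}\label{lem:atlas}\leavevmode
\begin{enumerate}
\item If the tree of $x$ is exhibited as the result of expanding some sites of $\tau$, then $x$ is the corresponding expansion of a unique atlas with tree $\tau$.
\item Every tree is the tree of an atlas.
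\item The elements of $T_A$ taking $x$ to $y$ correspond bijectively to the isomorphisms between their trees.
\end{enumerate}
\end{lemma}

\begin{proof}
A chart is assembled in a unique way from the charts of its expansion, which gives (1). In (2) we may therefore assume that there is no univalent node. If the tree is not $\sI$, some node is adjacent to at most one other node. It is either bivalent, or of valence $\ge3$ and adjacent to a tip. So the tree is an expansion of a smaller tree without univalent nodes, and we conclude by induction. For (3), an isomorphism of trees defines a homeomorphism chart by chart. This lies in $T_A$ because $x$ and $y$ have corresponding expansions that are both standard.
\end{proof}

\subsection{\texorpdfstring{Copies of $F$ and $T$, and extremal derivatives}{Copies of F and T, and extremal derivatives}}

The blue cells along the axis of $A$ and the red cells along the arc of $A_r$ are indexed by the standard dyadic intervals. So $F$ acts on both spaces, fixing their ends, and $\delta$ acts on the first copy of $F$ as the reflection. Likewise $T\le T_A$ acts around the central circle of $A$; see \cite[Section 4]{Ta}. Every chart of an atlas thus carries a copy of $F$, and an atlas with tree $\tau$ determines a subgroup
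\[
G_\tau=F^{S(\tau)}\rtimes\Aut(\tau)\le T_A .
\]
Up to conjugacy it depends only on $\tau$.

Give length $1$ to the blue edges of the base graph and to those created by red expansions, and let blue expansions halve lengths. For $p\in\cE$ and $g\in T_A$, let $\ell_p(g)$ be the base $2$ logarithm of the ratio of the length of $g\Delta$ to that of $\Delta$, where $\Delta$ is a small blue cell ending at $p$. Then $\ell_p(g)=0$ for almost all $p$, and $\ell_p(gh)=\ell_{hp}(g)+\ell_p(h)$. By \cite[Section 6.1]{Ta},
\[
\chi=\sum_{p\in\cE}\ell_p\colon T_A\to\Z
\]
is a surjective homomorphism with kernel $K$. Measuring lengths in the charts of another atlas rescales them near finitely many tips only, and so it gives the same $\chi$. Therefore, on $F^{S(\tau)}$, the map $\chi$ is the sum over the tips of $\tau$ of the character $\chi_1$ of the edge directed towards that tip.

\subsection{The cube complex}\label{sub:cubes}

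If $x$ is an atlas and $S\subseteq x$, the atlases obtained by expanding a subset of $S$ are the vertices of a cube $(x,S)$. These cubes form a complex $\cX$.

\begin{lemma}\label{lem:stein}
If $\cQ$ is a nonempty upward closed set of atlases, the cubes $(x,S)$ with $x\in\cQ$ form a contractible complex $\cX(\cQ)$.
\end{lemma}

\begin{proof}
This is Stein's argument \cite{St}. The poset $\cQ$ is directed, so its order complex is contractible. Fix $x\in\cQ$. For $y>x$, let $y_0>x$ be the largest vertex of the cube $(x,x)$ below $y$. If $y\ne y_0$, the open interval between $x$ and $y$ is contracted by $y'\ge y'_0\le y_0$. The order complex is obtained from a subdivision of $\cX(\cQ)$ by attaching the corresponding closed intervals in order of increasing length. These attachments do not change the homotopy type.
\end{proof}

By Lemma~\ref{lem:atlas}, the orbits of cubes of $\cX$ correspond to \textbf{marked trees}, that is, trees with a chosen set of sites. The stabilizer of a cube is the automorphism group of its marked tree.

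The same construction applies to orientation-preserving charts from $[0,1]$ to $[0,1]$ or to the circle. Here expansion is halving, and the standard atlases are the affinely parametrized dyadic subdivisions. It gives contractible complexes $\cY$ for $F$ and $\cY_T$ for $T$. Writing $e$ for the charts in $S$ and $v$ for the others, we identify the orbits of cubes with words and with cyclic words, respectively. The action of $F$ is free, and $\cY/F=\cF$. The stabilizer in $T$ of a cube is the rotation group of its cyclic word.

\section{\texorpdfstring{The homology of $T_A$}{The homology of TA}}\label{sec:TA}

\subsection{Labelled trees}

The \textbf{blocks} of a tree are the following disjoint sets of sites: each edge ending in a tip, and the set of corners of each node of valence at most two.

\begin{definition}\label{def:labelled}
A \textbf{labelled tree} $\lambda$ is a tree with a label on each site. The label of a corner is read counterclockwise. The label of an edge is read in a chosen direction, and changing the direction reverses the word and interchanges $a$ and $b$. The \textbf{degree} $d(\lambda)$ is the total number of letters. We call $\lambda$ \textbf{reduced} if every block contains a letter.
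\end{definition}

More than half of the vertices of a tree have valence at most two, so there are finitely many reduced labelled trees of each degree. The group $\Aut(\lambda)$ is cyclic and acts freely on directed edges and on corners. A label that is unchanged by reversing its edge has even length, so the action on letters is free as well. Let $\Z_\lambda$ be the sign representation of this action. If $\Aut(\lambda)$ has order $m$ and $d=d(\lambda)$, a generator acts by $(-1)^{d-d/m}$.

The cross product of the labels of $\lambda$ is a class in $H_*(F^{S(\tau)})$, defined up to sign. We denote its image in $H_*(T_A)$ by $[\lambda]$.

\begin{theorem}\label{thm:split}
We have
\[
H_n(T_A)\simeq H_n(T)\oplus\bigoplus_\lambda H_{n-d(\lambda)}(\Aut(\lambda);\Z_\lambda),
\]
where $\lambda$ runs over the isomorphism classes of reduced labelled trees. The first summand comes from the inclusion $T\le T_A$, and $H_0(\Aut(\lambda);\Z_\lambda)$ is generated by $[\lambda]$.
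\end{theorem}

Explicitly, if $d-d/m$ is even then $\lambda$ contributes $\Z$ in degree $d$ and $\Z/m$ in degrees $d+1,d+3,\dots$. If $d-d/m$ is odd, it contributes $\Z/2$ in degrees $d,d+2,\dots$.

\begin{proof}
\textit{Step 1: the core of a marked tree.}
A cube $\omega$ of $\cF^{S(\tau)}$ assigns a nonempty word in $v,e$ to each site of $\tau$. Cut each site into as many pieces as its word has symbols. To cut edges, use bivalent nodes with unmarked corners. To cut corners, use unmarked edges ending in new tips. Then mark the pieces that correspond to $e$. This gives a marked tree $\theta(\tau,\omega)$.

We choose a base point for each block. It is $v$ for an edge joining a node to a tip, $vv$ for the edge of $\sI$, $vv$ for the corner of a univalent node, and $(v,v)$ for the corners of a bivalent node. Call $\omega$ \textbf{degenerate} if some block is at its base point.

Call a node of a marked tree \textbf{plain} if it is bivalent with unmarked corners. Call a marked tree a \textbf{star} if it has exactly one node and no marked edge. Given a marked tree $\theta$ that is not a star, perform the following two operations in order.
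\begin{enumerate}
\item[(i)] Suppress all plain nodes, recording on each merged edge the word formed by its pieces.
\item[(ii)] Delete each edge that joins a node to a tip and has word $v$, together with that tip, recording on each merged corner the word formed by its pieces.
\end{enumerate}
At least one edge remains. The result is a pair $(\tau,\omega)$ with $\theta=\theta(\tau,\omega)$, and we call $\tau$ the \textbf{core} of $\theta$.

A node of $\tau$ is plain in $\theta(\tau,\omega)$ exactly when its corners form a block at its base point. Also $\theta(\sI,\omega)$ is a star exactly when $\omega=vv$. So the pair just constructed is nondegenerate. Conversely, let $(\tau,\omega)$ be nondegenerate. Then $\theta(\tau,\omega)$ is not a star, operation (i) suppresses precisely the inserted nodes, and operation (ii) deletes precisely the inserted tips. Hence the marked trees other than stars correspond to the nondegenerate pairs, and the correspondence is bijective on isomorphism classes and on automorphism groups.

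\smallskip
\textit{Step 2: the filtration.}
Let $|\tau|$ be twice the number of nodes of $\tau$ plus the number of tips. Give a cube of $\cX$ weight $0$ if its marked tree is a star, and weight $|\tau|$ if its marked tree has core $\tau$.

If $\omega$ is degenerate, then $\theta(\tau,\omega)$ has weight less than $|\tau|$. This is clear for a star. Otherwise, the nodes of its core are the nodes of $\tau$ that are not plain. Its tips are among the tips of $\tau$ and the tips inserted at plain nodes of $\tau$, of which there is at most one per node. So the weight drops if a node of $\tau$ is plain. If none is, a tip of $\tau$ is deleted, and again the weight drops.

Fix an atlas with tree $\tau$. Substituting an atlas of $[0,1]$ into each of its charts defines a $G_\tau$-equivariant cubical map
\[
\phi_\tau\colon\cY^{S(\tau)}\to\cX,
\]
which takes a cube over $\omega$ isomorphically to a cube with marked tree $\theta(\tau,\omega)$. Similarly, substitution around the central circle defines a $T$-equivariant map $\cY_T\to\cX$ whose image consists of cubes of weight $0$. Every cube of $\cX$ is a translate of the image of a nondegenerate cube or of a cube of $\cY_T$. It follows that the cubes of weight at most $k$ form an invariant subcomplex $\cX_k$.

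Let $\Omega_\tau$ be the set of cubes of $\cY^{S(\tau)}$ over nondegenerate cubes. The $T_A$-map from $T_A\times_{G_\tau}\Omega_\tau$ to the set of cubes with core $\tau$ is bijective on orbits and on stabilizers by Step 1. It is therefore a bijection. Let $\mathcal D_\tau\subset\cF^{S(\tau)}$ be the subcomplex of degenerate cubes. Since $F^{S(\tau)}$ acts freely, Shapiro's lemma gives
\begin{equation}\label{eq:strata}
H_*^{T_A}(\cX_k,\cX_{k-1})\simeq\bigoplus_{|\tau|=k}H_*^{\Aut(\tau)}(\cF^{S(\tau)},\mathcal D_\tau)\qquad(k\ge1)
\end{equation}
in equivariant homology. Stars correspond to cyclic words, so the same argument gives $\cX_0=T_A\times_T\cY_T$ and $H_*^{T_A}(\cX_0)=H_*(T)$.

\smallskip
\textit{Step 3: the splitting.}
Let $L_\tau\subset R^{\otimes S(\tau)}\subset C^{\otimes S(\tau)}$ be the span of the reduced labellings of $\tau$. It is an $\Aut(\tau)$-invariant subcomplex with zero differential. The pair $(\cF^{S(\tau)},\mathcal D_\tau)$ is the product of one based space for each block and one copy of $\cF$ for each remaining site. By the K\"unneth formula, $L_\tau\to C_*(\cF^{S(\tau)},\mathcal D_\tau)$ is an equivariant quasi-isomorphism. By \eqref{eq:strata}, the composite
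\[
\bigoplus_{|\tau|=k}H_*(\Aut(\tau);L_\tau)\to\bigoplus_{|\tau|=k}H_*^{G_\tau}(\cY^{S(\tau)})\to H_*^{T_A}(\cX_k)\to H_*^{T_A}(\cX_k,\cX_{k-1})
\]
is then an isomorphism. So the long exact sequence of each pair $(\cX_k,\cX_{k-1})$ splits. Since $\cX$ is contractible, passing to the limit gives
\[
H_*(T_A)=H_*(T)\oplus\bigoplus_\tau H_*(\Aut(\tau);L_\tau).
\]
Finally, $\Aut(\tau)$ permutes the reduced labellings up to the sign of the induced permutation of the letters. So $L_\tau$ is the sum, over the orbits of labellings $\lambda$, of the modules induced from $\Z_\lambda$ placed in degree $d(\lambda)$. Shapiro's lemma completes the proof.
\end{proof}

The only reduced labelled tree of degree $1$ is $\sI$ with label $a$, which recovers $H_1(T_A)=\Z$. Those of degree $2$ are:
\begin{enumerate}
\item[(A)] $\sI$ with label $ab$ or $ba$, each contributing $\Z/2$;
\item[(B)] an edge joining a node to a tip, with one letter on each of the two sites, giving four copies of $\Z$;
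\item[(C)] an edge labelled $v$ joining two nodes, with corner labels $(a,a)$, $(b,b)$ or $(a,b)$, contributing $\Z/2$, $\Z/2$ and $\Z$.
\end{enumerate}

\begin{corollary}\label{cor:H2}
$H_2(T_A)\simeq\Z^7\oplus(\Z/2)^4$.
\end{corollary}

We will also need to rewrite $[\lambda]$ when $\lambda$ is not reduced. When a chart is expanded, the copies of $F$ on its two halves map to its own copy of $F$ by the homomorphism $F\times F\to F$ of Section~\ref{sec:FT}. This gives the following \textbf{contraction rule}. Suppose that $\lambda$ arises by expanding a site, with labels $h,h'$ on the two halves and $v$ on the other new sites. Then $[\lambda]$ is, up to sign, the class of the unexpanded tree with $hh'$ on that site. In addition, an edge labelled $v$ joining a tip to a univalent node with corner label $h$ has class $\iota_*h\in H_*(T)$.

\subsection{\texorpdfstring{The Betti numbers of $T_A$}{The Betti numbers of TA}}

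\begin{theorem}\label{thm:series}
The series $P_{T_A}$ is given by part (2) of the Main Theorem.
\end{theorem}

\begin{proof}
We must count the dimensions of the coinvariants $(L_\tau\otimes\Q)_{\Aut(\tau)}$. Cut a reduced labelled tree at the point where an edge meets a node. Let $w(t)$ count, by degree, the possible pieces that contain the edge, and let $q(t)$ count those that contain the node. Then
\[
w=(f-1)+fq,\qquad q=\sum_{k\ge0}f^{k+1}w^k-1-w,
\]
where the subtracted terms remove the blocks without letters. Put $u=fw$ and $r=1+w$. Then $r=f(1+q)$, and eliminating $q$ gives
\[
\Psi(t,u):=2u^2-(1-t)u+\frac{4t(1+t)}{(1-t)^2}=0 .
\]
As $u(0)=0$, these are the series $u$ and $r$ of the Introduction.

We now use Otter's method \cite{Ot}. The incidence graph of the nodes and edges of $\tau$ is connected and has no cycles. So, in the representation ring of $\Aut(\tau)$, the trivial representation equals the permutation representation on nodes, plus that on edges, minus that on incident pairs. We tensor with $L_\tau$, take coinvariants and sum over $\tau$.

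If a graded space has series $u$, a rotation of order $m$ has graded trace $u(-(-t)^m)^k$ on its $mk$-th tensor power. So trees with a chosen node contribute
\[
\sum_{m\ge1}\frac{\varphi(m)}m\log\frac1{1-u(-(-t)^m)}-w-\tfrac12\big(w^2+w(-t^2)\big),
\]
where again we have removed the blocks without letters. Trees with a chosen directed edge have series $fq^2+2(f-1)q+(f-1)$. The reflection has graded trace $f(-t^2)$ on $R$, so reversing the chosen edge has graded trace $f(-t^2)q(-t^2)+f(-t^2)-1=w(-t^2)$. Hence trees with a chosen edge contribute
\[
\tfrac12\big(f(1+q)^2-2q-1+w(-t^2)\big).
\]
Trees with a chosen incident pair contribute $qw$, which we subtract. The terms other than the logarithms add up to
\[
-\frac{r^2}2+\frac{r^2}{2f}-qr=r-\frac{r^2}{1+t}.
\]
It remains to add $P_T$.
\end{proof}

\begin{corollary}\label{cor:growth}
There is $c>0$ such that $\dim H_n(T_A;\Q)\sim c\,\mu^nn^{-5/2}$. In particular $P_{T_A}$ is not a rational function.
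\end{corollary}

\begin{proof}
All nonconstant coefficients of $32t(1+t)/(1-t)^4$ are positive. So on the disc $|t|\le\rho:=1/\mu$ this function takes the value $1$ only at $\rho$, and it does so simply. Thus the only singularity of $u$ on that disc is a square root singularity at $\rho$, and $|u|\le u(\rho)<1$ there.

Up to a function analytic for $|t|<\sqrt\rho$, the series $P_{T_A}$ equals $\Phi(t,u(t))$, where
\[
\Phi(t,u)=-\log(1-u)+(1+u/f)-\frac{(1+u/f)^2}{1+t}.
\]
Differentiation gives $\Phi_u=\Psi/\big((1+t)f^2(1-u)\big)$. Therefore the derivative of $\Phi(t,u(t))$ is $\Phi_t(t,u(t))$. At $(\rho,u(\rho))$ we have $\Psi=0$ and $\Psi_t>0$, so $\Phi_{tu}>0$. Hence this derivative has a genuine square root singularity at $\rho$. By singularity analysis \cite[Chapter VI]{FS}, its coefficients are asymptotic to a positive multiple of $\mu^nn^{-3/2}$.
\end{proof}

\section{The homology of the commutator subgroup}\label{sec:K}

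Let $g\in T_A$ act on $\Lambda=\Z[z^{\pm1}]$ as multiplication by $z^{\chi(g)}$. Then $H_*(K)=H_*(T_A;\Lambda)$, and $z$ acts as a generator of $T_A/K$. Put $\nu=z-1$. We have the Wang sequence
\begin{equation}\label{eq:wang}
\cdots\to H_{n+1}(T_A)\to H_n(K)\xrightarrow{\ \nu\ }H_n(K)\to H_n(T_A)\to\cdots .
\end{equation}
The composite $H_{n+1}(T_A)\to H_n(K)\to H_n(T_A)$ is, up to sign, the cap product with $\chi$, which we denote by $\partial$. We first find the size of the largest Jordan block of $z$. Then we use $\partial$ to count the blocks.

\subsection{The largest Jordan block}

The next proof adapts the standard comparison of $F$ with $[F,F]\times\Z^2$; see \cite{GS,St}.

\begin{lemma}\label{lem:upper}
$\nu^{n+1}H_n(K)=0$ for every $n$.
\end{lemma}

\begin{proof}
The resolution of $\Z$ by the modules $\Z[\cE^{i+1}]$, $i\ge0$, gives a first quadrant spectral sequence of $\Lambda$-modules converging to $H_*(T_A;\Lambda)$. Its $E^1$ terms are sums of groups $H_*(G_P;\Lambda)$, where $G_P$ is the pointwise stabilizer of a nonempty finite set $P$ of tips. It is enough to show that $\nu$ kills these groups.

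Pick $p\in P$. The kernel $N$ of $\ell_p\colon G_P\to\Z$ consists of the elements that are trivial near $p$. Choose a blue cell $\Delta$ that joins a junction to $p$ and contains no other point of $P$. Identify its axis with $[0,1]$ so that $p=1$, and regard $F$ as acting in $\Delta$. Let $\eta\colon A\to A$ be the embedding that is the identity outside $\Delta$ and maps $\Delta$ onto its subcell $[0,\frac12]$. For $g\in N$, let $\psi(g)$ be $\eta g\eta^{-1}$, extended by the identity.

A finitely generated subgroup of $N$ is trivial on some subcell $[1-2^{-k},1]$. On that subgroup, $\psi$ is conjugation by any element of $F$ that halves $[0,1-2^{-k-1}]$ linearly and is trivial near $1$. Such an element lies in $N\cap K$. So $\psi$ is an endomorphism of $N$ that preserves $\chi$ and induces the identity on $H_*(N;\Lambda)$.

Take $\gamma\in F$ supported in $[\frac34,1]$ with $\chi_1(\gamma)=1$. It commutes with $\psi(N)$, and $\ell_p(\gamma)=\chi(\gamma)=1$. The homomorphism $N\times\Z\to G_P$ given by $(g,k)\mapsto\psi(g)\gamma^k$ is a map of extensions of $\Z$ by $N$. It therefore induces an isomorphism on $H_*(-;\Lambda)$. The central factor $\Z$ acts trivially on $H_*(N\times\Z;\Lambda)$, and its generator acts as $z$.
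\end{proof}

The plane trees give $\cE$ an invariant cyclic order. Let $o\colon\cE^3\to\{0,\pm1\}$ be its orientation cocycle, extended trilinearly to $\Z[\cE]$. Pulling back along an orbit gives a class $[o]\in H^2(K)$. Its restriction to $T\le K$ is a nonzero multiple of the Euler class, so all its powers are rationally nonzero. Modulo $2$, the cocycle $o$ is the coboundary of the invariant cochain that indicates whether two tips are distinct. Hence $[o]$ takes even values on $H_2(K)$.

Put $\ell(g)=\sum_p\ell_p(g)\,gp\in\Z[\cE]$. Then $\ell(gh)=\ell(g)+g\ell(h)$, so
\[
g*\xi=g\xi+\ell(g)
\]
is an affine action of $T_A$ on $\Z[\cE]$. If $\Pi_j$ is the set of vectors with coefficient sum $j$, then $g*\Pi_j=\Pi_{j+\chi(g)}$. For $\xi,\xi'\in\Pi_0$ put $\langle\xi,\xi'\rangle=o(p,\xi,\xi')$. By the cocycle identity this alternating form does not depend on $p$, so it is invariant under the linear action. Therefore
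\[
(\xi_0,\xi_1,\xi_2)\longmapsto\langle\xi_1-\xi_0,\xi_2-\xi_0\rangle
\]
is a cocycle on each $\Pi_j$, and these cocycles are compatible with the affine action. Pulling back along any $K$-orbit in $\Pi_j$ gives a class $c_j\in H^2(K)$, and a generator of $T_A/K$ carries $c_j$ to $c_{j+1}$.

\begin{lemma}\label{lem:lower}
For $k\ge1$ we have $\nu^{2k}(c_0^k)=(2k)!\,[o]^k$. In particular $\nu^{2k}H_{2k}(K;\Q)\ne0$.
\end{lemma}

\begin{proof}
Compute $c_j$ using the orbit of $jp$. Since $g*jp=j\,gp+\ell(g)$, the class $c_j$ is a quadratic polynomial in $j$ with leading coefficient $[o]$. So $c_j^k$ is a polynomial of degree $2k$ with leading coefficient $[o]^k$, and $\nu^{2k}(c_0^k)$ is its $2k$-th finite difference.
\end{proof}

\subsection{The rational homology}

In this subsection coefficients are rational.

\begin{proposition}\label{prop:cap}
The homology of the complex $(H_*(T_A;\Q),\partial)$ vanishes in degrees $0$ and $1$ and has dimension one in every degree $\ge2$.
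\end{proposition}

\begin{proof}
By Theorem~\ref{thm:split},
\[
H_*(T_A;\Q)=H_*(T;\Q)\oplus\bigoplus_\tau(L_\tau\otimes\Q)_{\Aut(\tau)}.
\]
The operator $\partial$ is zero on the first summand. By naturality of the cap product, $\partial[\lambda]$ is the signed sum, over the tips, of the classes obtained by applying $\partial_1$ to the label read towards that tip. When the label $b$ of an edge at a node becomes $v$, the contraction rule deletes the edge and multiplies the adjacent corner labels. If a node of valence at most two is left with only $v$ on its corners, the rule removes that node as well. For a univalent node, we first write $v=vv$ and expand its corner.

Let $U_0$ be the sum of $H_0(T)$ and the summand of $\sI$. For $k\ge1$, let $U_k$ be the sum of $H_*(T)$ and the summands of the trees with at most $k$ nodes. By the previous paragraph, these are subcomplexes. The complex $U_0$ consists of the coinvariants of $(R,\partial_0+\partial_1)$ under the reflection, so it is acyclic by \eqref{eq:acyclic}.

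Write $s$ for an edge labelled $b$ towards a tip. Every other such edge in a reduced tree has its label in $R'$. Consecutive corners separated by edges ending in tips are thus recorded by the complex
\[
\mathsf W=\bigoplus_{j\ge0}\sB\otimes(R'\otimes\sB)^{\otimes j},
\]
which is acyclic by Lemma~\ref{lem:bar}.

Let $k\ge2$. We sort the trees with $k$ nodes by the tree $\sigma$ that remains when all tips are deleted. Then $U_k/U_{k-1}$ is the sum over $\sigma$ of the $\Aut(\sigma)$-coinvariants of a tensor product of complexes, with one factor for each edge and each node of $\sigma$. The factor of a univalent node of $\sigma$ is $\mathsf W/\mathsf W_0$, where $\mathsf W_0$ is spanned by the configurations that are not reduced. These are a single corner labelled $v$, and two corners labelled $v$ separated by one edge. So $\mathsf W_0\simeq(R,\partial_1)$ is acyclic. Since $\sigma$ has a univalent node, $U_k/U_{k-1}$ is acyclic.

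Similarly, $U_1/U_0=\mathsf Z/\mathsf Z_0$, where
\[
\mathsf Z=\sN^+\oplus\bigoplus_{j\ge1}\big((R'\otimes\sB)^{\otimes j}\big)_{\Z/j}.
\]
Here $\mathsf Z_0$ is spanned by $H_0(T)$ and by the configurations with one or two tips and all corners labelled $v$. It is the graded symmetric square of $(R,\partial_1)$, so it is acyclic. The summands of $\mathsf Z$ with $j\ge1$ are acyclic too. Hence the whole complex has the homology of $\sN^+$, which is given by Lemma~\ref{lem:bar}.
\end{proof}

\begin{theorem}\label{thm:K}
Part (3) of the Main Theorem holds.
\end{theorem}

\begin{proof}
The operator $\nu$ is nilpotent on $H_n(K;\Q)$ by Lemma~\ref{lem:upper}, and its cokernel is finite-dimensional by \eqref{eq:wang}. So $H_n(K;\Q)$ is a finite sum of unipotent Jordan blocks. Let $\kappa_n$ be their number, and let $\kappa_n'$ be the number of those of size at least two.

By \eqref{eq:wang}, $\dim H_n(T_A;\Q)=\kappa_n+\kappa_{n-1}$. The rank of $\partial$ on $H_{n+1}(T_A;\Q)$ is that of the map $\ker\nu\to\operatorname{coker}\nu$ in degree $n$, which is $\kappa_n-\kappa_n'$. So the homology of $\partial$ in degree $n$ has dimension $\kappa_n'+\kappa_{n-1}'$. Proposition~\ref{prop:cap} now forces $\kappa_n'=1$ for even $n\ge2$ and $\kappa_n'=0$ otherwise. For even $n\ge2$, the unique nontrivial block has size $n+1$ by Lemmas~\ref{lem:upper} and~\ref{lem:lower}. Therefore
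\[
P_K=\sum_n\kappa_nt^n+\sum_{k\ge1}2k\,t^{2k}=\frac{P_{T_A}}{1+t}+\frac{2t^2}{(1-t^2)^2}.\qedhere
\]
\end{proof}

With Corollary~\ref{cor:growth}, this gives $\dim H_n(K;\Q)\sim\frac{c\mu}{\mu+1}\,\mu^nn^{-5/2}$.

\subsection{The Schur multiplier}

We return to integer coefficients.

\begin{theorem}\label{thm:schur}
$H_2(K)\simeq\Z^9\oplus(\Z/2)^3$.
\end{theorem}

\begin{proof}
Let $M=H_2(K)$. Since $K$ is perfect, \eqref{eq:wang} gives $M/\nu M\simeq H_2(T_A)$, and $\nu$ induces a surjection
\[
H_2(T_A)/\partial H_3(T_A)\longrightarrow\nu M/\nu^2M .
\]
We claim that the first group is cyclic. We go through the classes (A)--(C) listed before Corollary~\ref{cor:H2}, ignoring signs. As before, monomials of $\sN$ denote trees with one node whose edges are all labelled $b$.
\begin{itemize}
\item In (A), the class with label $ba$ is $\partial$ of the class with label $aba$. The class with label $ab$ is $(sv)^2$ by the contraction rule. It has order two, so it equals $\partial((sv)^3)$.
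\item In (B), let $h$ be the corner label. If the edge has label $a$ towards the tip, the class is $\partial$ of the one with edge label $ab$. Otherwise it is $sh=\partial(shsv)$.
\item A class in (C) is $\partial$ of the class obtained by inserting $s$ in one corner, using $a=av$ or $b=vb$.
\end{itemize}
Also $\iota_*h=\partial(sh)$ for $h\in H_2(F)$. So the claim follows from the last statement of Lemma~\ref{lem:bar}.

We have $\nu^3M=0$ and $\nu^2M\otimes\Q\ne0$. Hence $\nu M/\nu^2M$ and $\nu^2M$ are infinite cyclic, $\nu$ maps the first isomorphically to the second, and $\nu M\simeq\Z^2$. So $M$ is finitely generated of rank $9$, and its torsion subgroup embeds in the subgroup $(\Z/2)^4$ of $H_2(T_A)$.

Let $\tau$ be the edge joining two nodes, so that $G_\tau\le K$. Listing labels as corner, edge, corner, the labellings $(a,v,a)$, $(b,v,b)$ and $(v,ba,v)$ are each negated by the involution of $\tau$. They give elements of order at most two in $M$. By the contraction rule, the last one maps to the class in (A) with label $ba$. So three of the four generators of $(\Z/2)^4$ lift to torsion elements. It remains to show that the fourth, $(sv)^2$, does not.

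Take a standard atlas with one node and three tips $p_1,p_2,p_3$. On the edge ending at $p_i$, choose $\gamma_i\in F$ representing $b$, so that $\ell(\gamma_i)=p_i$. The commuting elements $\gamma_2\gamma_1^{-1}$ and $\gamma_3\gamma_1^{-1}$ of $K$ define a torus class $\zeta\in M$, and $\nu\zeta=0$ because $\gamma_1$ centralizes them. The image of $\zeta$ in $H_2(T_A)$ is a sum of three classes $\pm(sv)^2$, so it equals $(sv)^2$. Using the orbit of $0\in\Pi_0$, we find
\[
c_0(\zeta)=\pm2\langle p_2-p_1,p_3-p_1\rangle=\pm2 .
\]
Suppose that $\zeta+\nu y$ is torsion for some $y\in M$. Then $\nu^2y$ is torsion, hence zero, and so $\nu y=\nu^2y'$ for some $y'\in M$. By Lemma~\ref{lem:lower},
\[
0=c_0(\zeta+\nu^2y')=\pm2+2\,[o](y').
\]
This is impossible, because $[o](y')$ is even.
\end{proof}

\begin{question}
What is the torsion subgroup of $H_n(K)$ for $n\ge3$?
\end{question}

\section{\texorpdfstring{The commutator subgroup is of type $F_\infty$}{The commutator subgroup is of type F-infinity}}\label{sec:finite}

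We use three known results.
\begin{enumerate}
\item[(F1)] Let a group act on a contractible complex. If there are finitely many orbits of cells in each dimension and the stabilizers are of type $F_n$, then the group is of type $F_n$. If the stabilizers are finite, and there is an invariant Morse function with cocompact sublevel sets whose descending links have connectivity tending to infinity, then the group is of type $F_\infty$. This is Brown's criterion \cite{Br87}, in the form used in \cite[Section 4]{BF}.
\item[(F2)] Let a finite flag complex have a simplex of dimension $mk$ such that every vertex is adjacent to all but at most $k$ of its vertices. Then the complex is $(m-1)$-connected \cite[Section 4.2]{BF}.
\item[(F3)] If $G_0,\dots,G_k$ are of type $F_\infty$ and a homomorphism $G_0\times\dots\times G_k\to\Z$ is nonzero on each factor, then its kernel is of type $F_k$. This follows from Meinert's inequality \cite[Theorem 1.2]{BiG} and the Bieri--Renz criterion \cite{BR}.
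\end{enumerate}
For a finite set $P$ of junctions, let $G_P$ be its pointwise stabilizer in $T_A$. The following lemma is a relative version of the argument for $T_A$ in \cite{PT}.

\begin{lemma}\label{lem:stab}
Each $G_P$ is of type $F_\infty$. For every $k$, the group $T_A$ has finitely many orbits on $k$-tuples of junctions.
\end{lemma}

\begin{proof}
Let $\cQ_P$ be the set of atlases without univalent nodes in which every point of $P$ is an end of a chart. It is upward closed, so $\cX(\cQ_P)$ is contractible. The group $G_P$ acts on it with finite stabilizers. The number $h$ of blue charts increases by one with each expansion, and it is a Morse function with cocompact sublevel sets.

An atlas without univalent nodes can be contracted to another such atlas at each bivalent node, and at each tip adjacent to a node of valence $\ge3$. If $h\ge2$, every vertex of valence at most two is of one of these kinds or is a tip adjacent to a bivalent node. So there are at least $h/6$ contractions. At most $|P|$ of them erase a point of $P$. The others are the vertices of the descending link.

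Contractions involving pairwise disjoint sets of charts can be performed together, and they create no univalent node. So the descending link is a flag complex. Each chart is involved in at most two contractions, so each contraction overlaps at most four others. The descending link therefore contains simplices whose dimension tends to infinity with $h$, and (F2) applies to them with $k=5$. By (F1), $G_P$ is of type $F_\infty$.

A minimal element of $\cQ_P$ has $h\le6|P|+1$. There are finitely many orbits of such atlases, which gives the second statement.
\end{proof}

\begin{theorem}
The group $K$ is of type $F_\infty$.
\end{theorem}

\begin{proof}
Let $P$ be a nonempty finite set of junctions. Each junction separates $A$ into a red side and a blue side, and its stabilizer preserves both. So $P$ cuts $A$ into $|P|+1$ invariant pieces, each a finite union of cells. The restriction of an element of $G_P$ to one piece, extended by the identity, is a rearrangement. Hence $G_P$ is a direct product of $|P|+1$ groups, and these are of type $F_\infty$ because they are retracts of $G_P$. Each piece contains a blue cell joining a junction to a tip, so $\chi$ maps each factor onto $\Z$. By (F3), $K\cap G_P$ is of type $F_{|P|}$. Moreover $KG_P=T_A$, so $K$ and $T_A$ have the same orbits on tuples of junctions.

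Fix $n\ge1$, and let $\Omega$ be the set of $n$-tuples of distinct junctions. The group $K$ acts on the contractible complex whose $i$-simplices are the elements of $\Omega^{i+1}$. By Lemma~\ref{lem:stab} there are finitely many orbits in each dimension. The stabilizers are groups $K\cap G_P$ with $|P|\ge n$, so $K$ is of type $F_n$ by (F1).
\end{proof}

\end{document}
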